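\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Online Discrepancy Against Smoothed Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal discrepancy in the smoothed online Koml\'os problem of Haghtalab, Roughgarden, and Shetty. Here an adaptive adversary draws each of $T$ vectors from a distribution on the unit ball of $\R^d$ whose density is at most $1/\sigma$ times the uniform density. For $T\le \exp(d/\log^4 d)$, one deterministic $O(dT)$-time algorithm achieves, with high probability, prefix discrepancy
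\[
O\Big(\sqrt{\min\{\log(e/\sigma),\,d\}}\Big)\ \text{ if the distributions are isotropic,}
\qquad O(1/\sigma)\ \text{ in general.}
\]
Each bound is optimal once $T$ exceeds $d$ times its square. The previous guarantee was $O(\log^2(dT/\sigma))$, and it required isotropy.
\end{abstract}

\paragraph{Statement on AI use.} This paper, including its proofs, was produced by an AI system.

\section{Introduction}

We consider online vector balancing against an adversary who is adaptive but must randomize. In round $t\in[T]$ the adversary looks at all earlier vectors and signs and picks a distribution $\cD_t$ on the Euclidean unit ball of $\R^d$, where $d\ge2$. A vector $v_t\sim\cD_t$ is drawn. The player sees $v_t$, but not $\cD_t$, and irrevocably gives it a sign $\eps_t\in\{\pm1\}$. The player wants to keep the \emph{prefix discrepancy}
\[
\max_{t\in[T]}\|S_t\|_\infty,\qquad S_t=\sum_{i=1}^t\eps_iv_i,
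\]
small. Let $\cU$ be the uniform distribution on the ball and let $\sigma\in(0,1]$. A distribution $\cD$ is \emph{$\sigma$-smooth} if $\cD(F)\le\cU(F)/\sigma$ for all measurable $F$. It is \emph{isotropic} if $\E_{v\sim\cD}[vv^\top]$ is a multiple of the identity. The adversary is called $\sigma$-smooth, or isotropic, if every $\cD_t$ is.

Without any restriction, an adaptive adversary forces discrepancy $\sqrt{T/d}$ by playing unit vectors orthogonal to $S_{t-1}$; see \cite{Spencer}. Most work therefore removes adaptivity. For independent samples from a fixed distribution, see \cite{BS,BJSS,BJMSS}. For a sequence fixed in advance, Alweiss, Liu, and Sawhney \cite{ALS} obtained $O(\log dT)$, and Kulkarni, Reis, and Rothvoss \cite{KRR} obtained the optimal bound $O(\sqrt{\log T})$. Altschuler and Tikhomirov \cite{AT} obtained $O(1)$ for fixed sequences with entries at most $1/\sqrt d$, over horizons $\exp(d/\operatorname{polylog}d)$.

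The closest work is that of Haghtalab, Roughgarden, and Shetty \cite{HRS}, who introduced the problem above in order to keep adaptivity. They proved two results. Against a $\sigma$-smooth isotropic adversary, discrepancy $O(\log^2(dT/\sigma))$ is achievable with high probability. Without isotropy, an adversary with $\sigma=1/(20d^2T^2)$ can force $\Omega(\sqrt{T/d})$. These results leave open the true order of the discrepancy in the isotropic case. They also leave open how much smoothness alone is worth when $\sigma$ is larger, even when it is a constant. We answer both questions.

Our algorithm follows Bansal and Spencer \cite{BS}: it chooses signs greedily for a potential that blows up on the boundary of a cube. We take the potential from \cite{AT}, where it defines the stationary law of a Metropolis walk. Stationarity is not available against an adaptive adversary, so we use a drift argument in the style of Hajek \cite{Hajek}. The new ingredient is Lemma~\ref{lem:drift}, an exponential drift inequality that holds for every smooth distribution and has the sharp dependence on $\sigma$. The resulting \emph{barrier walk} is Algorithm~\ref{alg:walk}. It is not told $\sigma$, $T$, or whether the adversary is isotropic.

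\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $\delta\in(0,1/2)$ and put
\[
\Gamma=\log^2(d)\sqrt{\frac{\log(T/\delta)}{d}}.
\]
Against any $\sigma$-smooth adaptive adversary, with probability at least $1-\delta$, Algorithm~\ref{alg:walk} satisfies
\[
\max_{t\in[T]}\|S_t\|_\infty\le C\Big(\frac1\sigma+\Gamma\Big).
\]
If the adversary is also isotropic, then with probability at least $1-\delta$,
\[
\max_{t\in[T]}\|S_t\|_\infty\le C\,(1+\Gamma)\sqrt{\min\{\log(e/\sigma),\,d\}}.
\]
The algorithm is deterministic and takes $O(dT)$ time.\footnote{We count arithmetic operations, comparisons, and exponentials at unit cost. All logarithms are natural.}
\end{theorem}

Since $\log^2(d)/\sqrt d$ is bounded, the isotropic bound is always $O(\log(T/\sigma\delta))$. It thus improves on \cite{HRS} in every range of the parameters. When $\log(T/\delta)\le d/\log^4d$ we have $\Gamma\le1$, and the dependence on $T$ disappears. The remaining terms are optimal. To state this, define
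\begin{equation}\label{eq:A}
A=\begin{cases}
1/\sigma&\text{for the class of $\sigma$-smooth adversaries,}\\[2pt]
\sqrt{\min\{\log(e/\sigma),\,d\}}&\text{for the class of $\sigma$-smooth isotropic adversaries.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:lower}
For all $d\ge2$ and $\sigma\in(0,1]$, each of the two classes contains an adversary such that, for every $T\ge1$ and every (possibly randomized) online algorithm, with probability at least $1/2$,
\[
\max_{t\in[T]}\|S_t\|_2\ge\frac1{96}\min\big\{A\sqrt d,\ \sqrt T\big\}.
\]
\end{theorem}

In particular, without isotropy the worst-case bound $\Omega(\sqrt{T/d})$ holds as soon as $\sigma\le\sqrt{d/T}$. Together the two theorems determine the value of the game.

\begin{corollary}\label{cor:value}
Fix one of the two classes, let $2\le p\le\infty$, and suppose $dA^2\le T\le\exp(d/\log^4d)$. The best bound on $\max_{t\in[T]}\|S_t\|_p$ that an online algorithm can guarantee with probability $3/4$ against every adversary in the class is $\Theta(A\,d^{1/p})$, with absolute constants.
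\end{corollary}

We do not claim that the terms involving $\Gamma$ are tight. Some growth with $T$ is unavoidable even for $\sigma=1$ once $\log T$ is much larger than $d\log d$; see Proposition~\ref{prop:long}.

\section{Barrier walk}

This section proves Theorem~\ref{thm:upper}. For $|x|<1$ let
\[
h(x)=\frac1{1-x^2},\qquad\psi(x)=e^{h(x)},
\]
and let $\psi(x)=+\infty$ for $|x|\ge1$. For a width $W\ge1$ and $s\in\R^d$, define
\[
\Phi_W(s)=\sum_{j=1}^d\psi(s_j/W).
\]
Note that $\Phi_W(0)=ed$. Throughout, $\ell=\log(16d)$ and $L=\log(e/\sigma)\ge1$.

\begin{algorithm}[ht]
\caption{\texttt{Barrier-Walk}}\label{alg:walk}
\begin{algorithmic}[1]
\State $W\gets1$, \ $X\gets0\in\R^d$
\For{$t=1,2,\dots$}
  \State Receive $v_t$
  \State Output $\eps_t=-1$ if $\la\nabla\Phi_W(X),v_t\ra>0$, and $\eps_t=+1$ otherwise
  \State $X\gets X+\eps_tv_t$
  \If{$\Phi_W(X)>16d$}
    \State $X\gets0$, \ $W\gets2W$ \Comment{a new phase begins}
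  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

We first bound the change in the potential by a linear term plus a quadratic term. The local Taylor estimate is of the same kind as in \cite{AT}.

\begin{proposition}\label{prop:barrier}
Suppose $\Phi_W(s)\le16d$, and put $g=\nabla\Phi_W(s)$. There are numbers $q_1,\dots,q_d>0$, depending only on $s$ and $W$, such that $Q(v)=\sum_jq_jv_j^2$ and $\rho=\frac1d\sum_jq_j$ satisfy the following.
\begin{enumerate}
\item[(a)] If $\|v\|_\infty\le W/(6\ell^2)$, then $\Phi_W(s\pm v)\le\Phi_W(s)\pm\la g,v\ra+Q(v)$.
\item[(b)] $\rho\le5000\,\ell^4/W^2$.
\item[(c)] If $\Phi_W(s)\ge8d$, then $\|g\|_2\ge W\rho\sqrt d/4000$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $h\ge1$, differentiation gives
\[
\psi'=2xh^2\psi,\qquad\psi''=(4x^2h^4+2h^2+8x^2h^3)\psi\le14h^4\psi.
\]
Fix $x\in(-1,1)$, write $h=h(x)$, and let $|y|\le1/(6h^2)$. Then
\[
1-(x+y)^2\ge\frac1h-3|y|\ge\frac1h-\frac1{2h^2}>0,
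\]
so $h(x+y)\le2h^2/(2h-1)\le h+1\le2h$. Hence $\psi''(x+y)\le14\cdot16\cdot e\,h^4\psi(x)\le610\,h^4\psi(x)$ for all such $y$. By Taylor's theorem,
\[
\psi(x+y)\le\psi(x)+\psi'(x)y+305\,h^4\psi(x)\,y^2.
\]
Write $h_j=h(s_j/W)$ and $\psi_j=e^{h_j}$, and set $q_j=305\,h_j^4\psi_j/W^2$. From $\psi_j\le16d$ we get $h_j\le\ell$, and (a) follows by summing over $j$. Also $\sum_jh_j^4\psi_j\le16d\,\ell^4$, which gives (b).

For (c), let $I=\{j:|s_j|>W/2\}$. If $j\notin I$, then $h_j\le4/3$, so $\psi_j\le4$ and $h_j^4\psi_j\le12$. If $j\in I$, then $W|g_j|\ge h_j^2\psi_j\ge\psi_j$. Therefore
\[
\sqrt d\,W\|g\|_2\ge\sum_{j\in I}\psi_j\ge8d-4d=4d,
\qquad\text{and so}\qquad
\sum_{j\notin I}h_j^4\psi_j\le12d\le3\sqrt d\,W\|g\|_2.
\]
For the other coordinates, use Cauchy--Schwarz and the inequality $h^4\le5e^h$:
\[
\sum_{j\in I}h_j^4\psi_j\le\sum_{j\in I}h_j^2\,W|g_j|\le W\|g\|_2\sqrt{5\cdot16d}\le9\sqrt d\,W\|g\|_2.
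\]
Adding the two bounds gives $\rho\le305\cdot12\,\|g\|_2/(W\sqrt d)$, which implies (c).
\end{proof}

Next we record standard facts about the uniform distribution. If $w$ is uniform in a $k$-dimensional unit ball and $y$ is a unit vector, then
\[
\E\la y,w\ra^{2i}=\frac{(2i-1)!!}{(k+2)(k+4)\cdots(k+2i)}.
\]
For $k\ge d-2$ these moments are at most those of a centered Gaussian of variance $1/d$. So, for such $k$ and any $\|y\|_2\le1$,
\begin{equation}\label{eq:subg}
\E\la y,w\ra^2\le\frac1d,\qquad
\E\,e^{d\la y,w\ra^2/4}\le\sqrt2,\qquad
\Pr(|\la y,w\ra|>r)\le2e^{-dr^2/2}.
\end{equation}
Given a unit vector $\xi\in\R^d$, we can write $v\sim\cU$ as
\begin{equation}\label{eq:split}
v=u\,\xi+\sqrt{1-u^2}\,z,
\end{equation}
where $z$ is uniform in the unit ball of $\xi^\perp$ and is independent of $u=\la\xi,v\ra$. The density of $u$ is $f(u)=c_d(1-u^2)^{(d-1)/2}$, where $\sqrt{d/2\pi}\le c_d\le\sqrt{(d+1)/2\pi}$. In particular,
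\begin{equation}\label{eq:density}
f(u)\le\sqrt d\,e^{-du^2/4}\ \text{ for all }u,
\qquad
f(u)\ge\frac{\sqrt d}3\,e^{-du^2}\ \text{ for }|u|\le\frac12.
\end{equation}

We now prove that the linear term beats the quadratic term. Let $A$ be as in \eqref{eq:A}. Put $B=1$ for the class of $\sigma$-smooth adversaries, and $B=A$ for the isotropic class. Let $K=10^4$.

\begin{lemma}\label{lem:drift}
Fix one of the two classes, and let $\cD$ be a distribution allowed in it. Let $Q(v)=\sum_jq_jv_j^2$ with all $q_j>0$, let $\rho=\frac1d\sum_jq_j$, and suppose $0<\theta\le1/(KB^2\rho)$. Then
\begin{equation}\label{eq:crude}
\E_{\cD}\,e^{\theta Q(v)}\le e^{A^2/B^2}.
\end{equation}
Moreover, every $g\in\R^d$ with $\|g\|_2\ge KA\rho\sqrt d$ satisfies
\begin{equation}\label{eq:drift}
\E_{\cD}\,e^{\theta(Q(v)-|\la g,v\ra|)}\le1.
\end{equation}
\end{lemma}

\begin{proof}
Write $G=\|g\|_2$, $\xi=g/G$, and $u=\la\xi,v\ra$.

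\medskip\noindent\emph{The general class.} The quantity $Q(v)/\rho$ is a convex combination of the numbers $dv_j^2$. By Jensen's inequality and \eqref{eq:subg}, $\E_\cU\,e^{Q(v)/4\rho}\le\sqrt2$. Hence $\E_\cD\,e^{\theta Q}\le\sqrt2/\sigma\le e^{1/\sigma^2}$, which is \eqref{eq:crude}.

Estimating the two terms of \eqref{eq:drift} separately would lose a factor $L$. Instead we use that a step is harmful only if $|u|$ is small compared with $Q(v)$. Put $Y=1+Q(v)/\rho$. Since $e^a\le1+ae^a$ for $a\ge0$,
\begin{equation}\label{eq:pointwise}
e^{\theta(Q(v)-G|u|)}=e^{-\theta\rho}\,e^{\theta(\rho Y-G|u|)}
\le e^{-\theta\rho}\Big(1+\theta\rho\,Ye^{\theta\rho Y}\one\{G|u|<\rho Y\}\Big).
\end{equation}
We estimate the last term under $\cU$, using \eqref{eq:split}. As $Q(\xi)\le\rho d$,
\[
Y\le2du^2+Z,\qquad\text{where }Z=1+2Q(z)/\rho\ge1.
\]
The variable $Z$ is independent of $u$. Jensen's inequality and \eqref{eq:subg}, now in dimension $d-1$, give $\E\,e^{Z/8}\le e^{1/8}\sqrt2\le2$.

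If $G|u|<\rho Y$, then $G|u|<2\rho Z$ or $G|u|<4\rho du^2$. Thus
\[
\one\{G|u|<\rho Y\}\le\one\{|u|<2\rho Z/G\}+4\rho d|u|/G.
\]
Also $\theta\rho\le1/32$, so $Ye^{\theta\rho Y}\le32e^{Y/16}\le32\,e^{du^2/8}e^{Z/16}$. We integrate over $u$ first. By \eqref{eq:density}, and by Cauchy--Schwarz with \eqref{eq:subg},
\[
\E_u\big[e^{du^2/8}\one\{|u|<2\rho Z/G\}\big]\le\frac{4Z\rho\sqrt d}G,
\qquad
\frac{4\rho d}G\,\E_u\big[|u|e^{du^2/8}\big]\le\frac{5\rho\sqrt d}G.
\]
Since $4Z+5\le9Z\le144\,e^{Z/16}$, it follows that
\[
\E_\cU\big[Ye^{\theta\rho Y}\one\{G|u|<\rho Y\}\big]
\le32\cdot144\cdot\E\,e^{Z/8}\cdot\frac{\rho\sqrt d}G\le\frac{K\rho\sqrt d}G\le\sigma.
\]
By smoothness, the same expectation under $\cD$ is at most $1$. So \eqref{eq:pointwise} has expectation at most $e^{-\theta\rho}(1+\theta\rho)\le1$.

\medskip\noindent\emph{The isotropic class.} Write $\E_\cD[vv^\top]=cI$, so that $c\le1/d$. Set
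\[
r=\min\big\{1,\,10\sqrt{L/d}\big\},\qquad\text{so that}\qquad\frac1{\sqrt d}\le r\le\frac{10A}{\sqrt d}.
\]
We claim that for every unit vector $y$,
\begin{equation}\label{eq:tail}
\E_\cD\big[e^{\la y,v\ra^2/r^2}\one\{|\la y,v\ra|>r\}\big]\le\frac c{2r^2}.
\end{equation}
If $r=1$, the left side is zero. Otherwise $d>100L$, and $\cD(\|v\|_2\le1/2)\le2^{-d}e^{L-1}\le1/2$. Hence $dc\ge1/8$, and the right side of \eqref{eq:tail} is at least $1/(1600L)$. On the event $|\la y,v\ra|>r$ we have
\[
\frac{\la y,v\ra^2}{r^2}\le\frac{d\la y,v\ra^2}8\le\frac{d\la y,v\ra^2}4-12.5L.
\]
By smoothness and \eqref{eq:subg}, the left side of \eqref{eq:tail} is at most $e^{L-1}\sqrt2\,e^{-12.5L}\le e^{-11L}\le1/(1600L)$. This proves the claim.

Since $e^a-1\le2a$ on $[0,1]$, the claim gives $\E_\cD[e^{v_j^2/r^2}-1]\le3c/r^2$ for each $j$. The numbers $\theta r^2q_j$ have sum
\[
\alpha:=\theta\rho d\,r^2\le100A^2\theta\rho\le\frac1{100}.
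\]
The function $a\mapsto e^a-1$ is convex and vanishes at $0$. Therefore
\begin{equation}\label{eq:loss}
\E_\cD\big[e^{\theta Q(v)}-1\big]\le\sum_j\theta r^2q_j\,\E_\cD\big[e^{v_j^2/r^2}-1\big]\le\frac{3\alpha c}{r^2}.
\end{equation}
As $c\le r^2$, this proves \eqref{eq:crude}.

The claim also gives $\E_\cD[u^2\one\{|u|>r\}]\le c/2$, so $\E_\cD[u^2\one\{|u|\le r\}]\ge c/2$. For $|u|\le r$,
\[
1-e^{-\theta G|u|}\ge\tfrac12\min\{\theta G|u|,1\}\ge\frac{u^2}{2r^2}\min\{\theta Gr,1\}.
\]
We have $1\ge12\alpha$. We also have $\theta Gr\ge12\alpha$, because $G\ge KA\rho\sqrt d\ge12\rho dr$. Hence
\begin{equation}\label{eq:gain}
\E_\cD\big[1-e^{-\theta G|u|}\big]\ge\frac c{4r^2}\cdot12\alpha=\frac{3\alpha c}{r^2}.
\end{equation}
Finally, $e^{a-b}-1\le(e^a-1)-(1-e^{-b})$ for $a,b\ge0$. So \eqref{eq:loss} and \eqref{eq:gain} imply \eqref{eq:drift}.
\end{proof}

It remains to show that a phase with a large enough width is unlikely to end.

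\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each round takes $O(d)$ time. For the discrepancy bound, fix the class of the adversary, let $\Lambda=\log(T/\delta)\ge\log2$, and put
\[
W^*=C_0\Big(A+B\ell^2\sqrt{\Lambda/d}\Big),
\]
where $C_0\ge4000K$ is a large absolute constant. Let $W$ be the least power of two with $W\ge W^*$.

In a phase of width $W'$, we have $\|X\|_\infty<W'$ before each step. So every partial sum of that phase has norm at most $W'+1\le2W'$. If the phase of width $W$ has not ended by round $T$, then summing over the phases gives
\[
\max_{t\in[T]}\|S_t\|_\infty\le4W\le8W^*.
\]
Since $\ell\le5\log d$, this is the asserted bound in both classes. It therefore suffices to show that the phase of width $W$, if it begins, ends within its first $T$ steps with probability at most $\delta$.

Condition on the history up to the start of this phase. After round $T$, extend the input by samples from $\cU$, which is allowed in both classes. We will use that $d/\ell^4\ge c_0\ell$ for an absolute constant $c_0>0$ and all $d\ge2$.

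Call a vector \emph{large} if $\|v\|_\infty>W/(6\ell^2)$. In the isotropic class with $L>d$, we have $W\ge C_0\sqrt d\ge6\ell^2$, so no vector is large. In all other cases $A^2\ge L$, and for large $C_0$,
\[
\frac{dW^2}{72\ell^4}\ge\frac{C_0^2}{72}\,(c_0L\ell+\Lambda)\ge L+\ell+\Lambda.
\]
By smoothness and \eqref{eq:subg}, the probability that one of the first $T$ vectors of the phase is large is then at most
\[
T\cdot\frac{2d}\sigma\,e^{-L-\ell-\Lambda}\le\frac\delta2.
\]

Now set $\theta=W^2/(5000KB^2\ell^4)$. Let $X_k$ be the signed sum of the first $k$ vectors of the phase, and write $\Phi=\Phi_W$. Define
\[
M_k=\begin{cases}e^{\theta\Phi(X_k)}&\text{if none of these $k$ vectors is large,}\\ 0&\text{otherwise,}\end{cases}
\]
and freeze $M_k$ at the first step at which a large vector arrives or the phase ends.

Suppose the process is not frozen after step $k$, and condition on the history so far. Then $\Phi(X_k)\le16d$. Take $g$, $Q$, and $\rho$ from Proposition~\ref{prop:barrier} with $s=X_k$. These are determined by the history, and the next vector $v$ has an allowed distribution. By part (a) and the choice of the sign,
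\[
M_{k+1}\le M_k\,e^{\theta(Q(v)-|\la g,v\ra|)}.
\]
By part (b), $\theta\le1/(KB^2\rho)$, so Lemma~\ref{lem:drift} applies. There are two cases.
\begin{itemize}
\item If $\Phi(X_k)\ge8d$, then part (c) and $W\ge4000KA$ give $\|g\|_2\ge KA\rho\sqrt d$. By \eqref{eq:drift}, the conditional expectation of $M_{k+1}$ is at most $M_k$.
\item If $\Phi(X_k)<8d$, then by \eqref{eq:crude} it is at most $e^{8\theta d+A^2/B^2}$.
\end{itemize}
Since $M_0\le e^{8\theta d}$, we conclude that $\E M_T\le(T+1)\,e^{8\theta d+A^2/B^2}$.

If the phase ends within $T$ steps and none of its vectors is large, then $M_T>e^{16\theta d}$. By Markov's inequality, this has probability at most $2T\,e^{A^2/B^2-8\theta d}$. For large $C_0$,
\[
8\theta d\ge\frac{8C_0^2}{5000K}\Big(\frac{A^2}{B^2}\cdot\frac d{\ell^4}+\Lambda\Big)\ge\frac{A^2}{B^2}+\Lambda+\log4,
\]
so this probability is at most $\delta/2$. Adding the two failure probabilities completes the proof.
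\end{proof}

\section{Lower bounds}

In this section we prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:value}. As in \cite{HRS}, the adversary plays vectors that are nearly orthogonal to the current sum. To stay isotropic, it occasionally plays a vector with an unusually large component along the sum.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\nu$ be a symmetric density on $[-1,1]$. In round $t$ the adversary sets $\xi=S_{t-1}/\|S_{t-1}\|_2$, or takes any unit vector if $S_{t-1}=0$. It generates $v_t$ as in \eqref{eq:split}, except that $u$ is drawn from $\nu$. This distribution is $\sigma$-smooth if $\nu\le f/\sigma$. Its second moment matrix is
\[
\E u^2\,\xi\xi^\top+\frac{1-\E u^2}{d+1}\,(I-\xi\xi^\top),
\]
so it is isotropic if $\E u^2=1/(d+2)$. We first show that in each class $\nu$ can be chosen so that
\begin{equation}\label{eq:mu}
\E|u|\le\frac8{A\sqrt d}.
\end{equation}
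If $A<4$, take $\nu=f$, for which $\E|u|\le1/\sqrt d$. So assume $A\ge4$.

\medskip\noindent\emph{The general class.} Let $\nu$ be uniform on $[-a,a]$, where $a=2\sigma/\sqrt d\le1/(2\sqrt d)$. By \eqref{eq:density}, $f\ge\sqrt d/4$ on this interval. Thus $\nu=\sqrt d/(4\sigma)\le f/\sigma$ there, and $\E|u|=\sigma/\sqrt d$.

\medskip\noindent\emph{The isotropic class.} Put
\[
m=A^2/16\ge1,\qquad a=1/\sqrt{dm},\qquad b=\sqrt{m/d}.
\]
Then $a\le b\le1/4$. The uniform law on $[-a,a]$ has second moment $a^2/3<1/(d+2)$. The uniform law on $\{b\le|u|\le2b\}$ has second moment at least $b^2>1/(d+2)$. Let $\nu$ be the mixture of these two laws whose second moment is exactly $1/(d+2)$. It is supported on $[-2b,2b]$ and is bounded by $1/(2a)$. By \eqref{eq:density} and $L\ge16m$,
\[
\frac\nu f\le\frac32\sqrt m\,e^{4m}\le e^{5m}\le e^{L-1}=\frac1\sigma.
\]
Also $\E|u|\le a+\E u^2/b\le2/\sqrt{dm}=8/(A\sqrt d)$. This proves \eqref{eq:mu}.

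\medskip
Let $R=\min\{A\sqrt d,\sqrt T\}/96$. Note that $\|v_t\|_2\ge\|z\|_2$ and $\E\|z\|_2^2=(d-1)/(d+1)\ge1/3$. If $T<100$, the first vector already has norm at least $1/2\ge R$ with probability at least $1/2$. So assume $T\ge100$.

Whichever sign the player chooses,
\begin{equation}\label{eq:growth}
\|S_t\|_2^2\ge\|S_{t-1}\|_2^2-2\|S_{t-1}\|_2\,|u|+\|v_t\|_2^2.
\end{equation}
By \eqref{eq:mu}, as long as $\|S_{t-1}\|_2\le R$, the conditional expected increase of the squared norm is at least $1/3-16/96=1/6$. Let $\tau$ be the first time at which $\|S_t\|_2>R$. Optional stopping gives
\[
\tfrac16\,\E\min\{\tau,T\}\le\E\|S_{\min\{\tau,T\}}\|_2^2\le(R+1)^2.
\]
Hence $\Pr(\tau>T)\le6(R+1)^2/T\le6(1/96+1/10)^2<1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
Apply Theorem~\ref{thm:upper} with $\delta=1/4$. In the stated range $\Gamma=O(1)$, and $\|S_t\|_p\le d^{1/p}\|S_t\|_\infty$ gives the upper bound. The lower bound follows from Theorem~\ref{thm:lower}, the assumption $T\ge dA^2$, and $\|S_t\|_p\ge d^{1/p-1/2}\|S_t\|_2$.
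\end{proof}

Finally, we explain why the horizon must be restricted. The argument is standard (compare \cite{BJSS}): over a long time, independent samples imitate the adaptive adversary by chance.

\begin{proposition}\label{prop:long}
Let $v_1,\dots,v_T$ be independent samples from $\cU$, with $T$ larger than an absolute constant. For every online algorithm, with probability at least $1/2$,
\[
\max_{t\in[T]}\|S_t\|_\infty=\Omega\left(\sqrt{\frac{\log T}{d\log\log T}}\right).
\]
\end{proposition}

\begin{proof}
Let $R\ge1$ be an integer, and decompose $v_t$ by \eqref{eq:split} along the direction of $S_{t-1}$. Call round $t$ \emph{good} if $|u|\le1/(8R)$ and $\|z\|_2^2\ge1/2$. By \eqref{eq:density}, each round is good with conditional probability at least $\frac1{16R}\cdot\frac14$.

By \eqref{eq:growth}, a good round that starts with $\|S_{t-1}\|_2\le R$ increases the squared norm by at least $1/4$. So $k=4R^2+1$ consecutive good rounds force the norm above $R$ at some time. If $\lfloor T/k\rfloor\ge(64R)^k$, such a run occurs with probability at least $1-1/e$. This condition holds for $R=\lfloor c\sqrt{\log T/\log\log T}\rfloor$ with a small absolute constant $c>0$. The claim follows from $\|S_t\|_\infty\ge\|S_t\|_2/\sqrt d$.
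\end{proof}

\end{document}
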